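\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[Oscillation of generalized differences and lacunary series]{Oscillation of generalized differences: a short proof through lacunary series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Castro, Llorente and Nicolau proved a Law of the Iterated Logarithm for the oscillation of generalized differences of functions whose derivatives lie in a H\"older class or in the Zygmund class. We give a short proof which uses no martingales and treats all these classes together. One smoothing estimate shows that the oscillation function is, up to a bounded error, a partial sum of a lacunary series with bounded terms. The theorem then follows from Khintchine's law for coin tossing. The argument also gives the optimal dependence of the constant on the H\"older exponent.
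\end{abstract}

\maketitle

%---------------------------------------------------------------------------
\section{Introduction and main results}\label{sect1}

For $0<\alpha\le 1$, let $\Lambda_\alpha(\R^d)$ be the space of continuous functions $g:\R^d\to\R$ with $\|g\|_\alpha<\infty$, where
$$
\|g\|_{\alpha}:=\sup_{x,\,y\ne0}\frac{|g(x+y)-g(x)|}{|y|^{\alpha}}\quad(\alpha<1),\qquad
\|g\|_{1}:=\sup_{x,\,y\neq 0}\frac{|g(x+y)+g(x-y)-2g(x)|}{|y|}.
$$
These are the \emph{H\"older classes} and the \emph{Zygmund class}. Given an integer $m\ge0$, a function $f:\R^d\to\R$ of class $C^m$ belongs to $C^{m,\alpha}(\R^d)$ if
$$
\|f\|_{m,\alpha}:=\sum_{|k|=m}\|\partial^kf\|_\alpha<\infty .
$$
A compactly supported signed Borel measure $\sigma$ of finite total variation on $\R^d$ determines the \emph{generalized differences} and the \emph{oscillation function} of $f$,
$$
\Delta_\sigma f(x,h):=\int_{\R^d}f(x+hw)\,d\sigma(w),\qquad
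\Theta^\sigma_\varepsilon f(x):=\int_\varepsilon^1\frac{\Delta_\sigma f(x,h)}{h^{m+\alpha}}\,\frac{dh}{h},
$$
where $x\in\R^d$, $h>0$ and $0<\varepsilon\le1$.

If enough moments of $\sigma$ vanish, then $\Theta^\sigma_\varepsilon f=O(\log(1/\varepsilon))$ uniformly, and at almost every point cancellation makes it much smaller. Following work of Lyubarskii and Malinnikova on harmonic functions (\cite{LM}), Llorente and Nicolau (\cite{LlN}) proved a Law of the Iterated Logarithm (LIL) for $d=1$, $m=0$, $\alpha<1$ and $\sigma=\delta_1-\delta_{-1}$. The general case is due to Castro, Llorente and Nicolau (\cite[Theorem 1.1]{CLlN}). The aim of this paper is to give a simpler proof of their theorem. We state it with the dependence on $\alpha$ made explicit, in terms of
$$
\gamma:=\min\{\alpha,1-\alpha\}\quad\text{if }0<\alpha<1,\qquad\qquad \gamma:=1\quad\text{if }\alpha=1 .
$$

\begin{thm}\label{main}
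Let $f\in C^{m,\alpha}(\R^d)$, where $m\ge0$ is an integer and $0<\alpha\le1$. Let $\sigma$ be a signed Borel measure on $\R^d$, with compact support and finite total variation, which satisfies
\begin{equation}\label{moments}
\int_{\R^d}w^k\,d\sigma(w)=0,\qquad 0\le|k|\le[m+\alpha].
\end{equation}
Then, with a constant $C$ depending only on $m$, $d$ and $\sigma$,
\begin{equation}\label{lil}
\limsup_{\varepsilon\to0}\frac{|\Theta^\sigma_\varepsilon f(x)|}{\sqrt{\log(1/\varepsilon)\log\log\log(1/\varepsilon)}}\le\frac{C}{\sqrt\gamma}\,\|f\|_{m,\alpha}
\end{equation}
for almost every $x\in\R^d$.
\end{thm}

In \cite{CLlN} the factor in front of $\|f\|_{m,\alpha}$ is written $C(m,d,\sigma)$ in the statement and $C(d,m,\alpha,\sigma)$ in the proof. The next result shows that the second reading is the right one, and that $1/\sqrt\gamma$ cannot in general be improved.

\begin{prop}\label{sharp}
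Let $d=1$, $m=0$ and $\sigma=\delta_1-\delta_0$. For each $0<\alpha<1$ there is a function $f$ with $\|f\|_\alpha\le4$ for which the left hand side of \eqref{lil} is at least $1/(4\sqrt\gamma)$ almost everywhere.
\end{prop}

The proof in \cite{CLlN} compares $\Theta^\sigma_\varepsilon f$ with a dyadic martingale. This requires bounds for the variation of $\Delta_\sigma f(x,h)$ in $x$ and for its averages over cubes. They are obtained separately for $\alpha<1$ and for $\alpha=1$, and the second case relies on harmonic extensions and the hyperbolic metric. Dyadic martingales are also the main tool of the later papers \cite{MN} and \cite{LlN2}. They carry additional information on Hausdorff dimension, which we do not pursue.

The proof below needs neither of those two bounds. We smooth $f$ with a kernel whose Fourier transform has compact support. Taylor's formula shows that truncating the integral at $\varepsilon$ has the same effect, up to a bounded error, as removing from $f$ the frequencies beyond $1/\varepsilon$. Thus $\Theta^\sigma_\varepsilon f$ is essentially a sum of bounded functions with frequencies in geometrically growing annuli. The cancellation then comes from the position of the annuli and does not have to be estimated. Apart from basic facts of real and Fourier analysis, we use only Khintchine's theorem (\cite{K}): if $\rho_1,\rho_2,\dots$ are independent and take the values $\pm1$ with probability $1/2$, then
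\begin{equation}\label{khintchine}
\limsup_{N\to\infty}\frac{|\rho_1+\dots+\rho_N|}{\sqrt{2N\log\log N}}=1\qquad\text{almost surely.}
\end{equation}

The tools are classical, and our contribution is the reduction of Theorem \ref{main} to them. The smoothing of H\"older and Zygmund functions is standard (\cite[Chapter V]{S}), and the orthogonality in Lemma \ref{lacunary} is the one behind Riesz products (\cite[Chapter V]{Z}). Lemma \ref{coins}, the upper LIL for bounded multiplicative systems, is known (\cite{T}, \cite{Mo}; see also \cite{F}). The proof we include uses the representation of such systems by random signs, an idea of Jakubowski and Kwapie\'n (\cite{JK}; see also \cite{Ka}). For Bloch functions, a LIL was obtained by Przytycki (\cite{P}) with methods taken from lacunary series.

Section \ref{sect2} contains the smoothing estimate and the LIL for lacunary sums. Theorem \ref{main} is proved in Section \ref{sect3}. Section \ref{sect4}, which is independent of the other two, is devoted to Proposition \ref{sharp}.

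\medskip

{\bf Notation}. We write $[\beta]$ for the integer part of $\beta$, and $C$ for constants which depend only on $m$, $d$ and $\sigma$. We put
$$
s:=m+\alpha,\qquad r:=[s]+1 .
$$
Thus $r=m+1$ if $\alpha<1$, $r=m+2$ if $\alpha=1$, and $\gamma=\min\{\alpha,r-s\}$ in both cases. The Fourier transform is $\widehat g(\xi)=\int g(x)e^{-ix\cdot\xi}\,dx$, and the \emph{spectrum} of a bounded function is the support of its distributional Fourier transform. We fix a real, even Schwartz function $\varphi$ with $\widehat\varphi(\xi)=1$ for $|\xi|\le1$ and $\widehat\varphi(\xi)=0$ for $|\xi|\ge2$, and set $\varphi_t(x):=t^{-d}\varphi(x/t)$.

%---------------------------------------------------------------------------
\section{Auxiliary results}\label{sect2}

A function $g\in\Lambda_\alpha(\R^d)$ grows at most polynomially. This is clear if $\alpha<1$. If $\alpha=1$, taking $y=x$ in the definition shows that $M(R):=\max_{|x|\le R}|g(x)|$ satisfies $M(2R)\le3M(R)+\|g\|_1R$, which is enough. By integration, every $f\in C^{m,\alpha}(\R^d)$ and its derivatives up to order $m$ grow at most polynomially. Hence
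$$
f_t:=f*\varphi_t
$$
is a well defined smooth function, and $\partial^kf_t=(\partial^kf)*\varphi_t$ for $|k|\le m$. Our first lemma contains all that we need to know about generalized differences.

\begin{lem}\label{smoothing}
Let $f$ and $\sigma$ be as in Theorem \ref{main}, with $\|f\|_{m,\alpha}\le1$. For all $x\in\R^d$ and $h,t>0$,
\begin{equation}\label{split}
|\Delta_\sigma(f-f_t)(x,h)|\le Ch^s\Big(\frac th\Big)^{\alpha},\qquad
|\Delta_\sigma f_t(x,h)|\le Ch^s\Big(\frac ht\Big)^{r-s}.
\end{equation}
In particular, taking $t=h$, we have $|\Delta_\sigma f(x,h)|\le Ch^s$.
\end{lem}

\begin{proof}
Let $g=\partial^kf$ with $|k|=m$. Let $d\nu$ be either $d\delta_0-\varphi(y)\,dy$, or $\partial^j\varphi(y)\,dy$ with $|j|=r-m$. Then $\nu$ has total mass zero. If $\alpha=1$ it is also even, because in that case $|j|=2$. So in the integral $\int g(x-ty)\,d\nu(y)$ we may replace $g(x-ty)$ by $g(x-ty)-g(x)$ if $\alpha<1$, and by $\frac12[g(x+ty)+g(x-ty)-2g(x)]$ if $\alpha=1$. This gives
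$$
\Big|\int g(x-ty)\,d\nu(y)\Big|\le t^\alpha\int(1+|y|)\,d|\nu|(y)\le Ct^\alpha .
$$
For our two choices of $\nu$, the integral on the left equals $\partial^k(f-f_t)(x)$ and $t^{r-m}\partial^{k+j}f_t(x)$ respectively. Therefore
\begin{equation}\label{derivatives}
\max_{|k|=m}\|\partial^k(f-f_t)\|_\infty\le Ct^\alpha,\qquad
\max_{|k|=r}\|\partial^kf_t\|_\infty\le Ct^{s-r}.
\end{equation}
Now let $0\le q\le r$ and $F\in C^q(\R^d)$. By \eqref{moments}, $\sigma$ annihilates the terms of degree less than $q$ in the Taylor expansion of $w\mapsto F(x+hw)$ at $w=0$. Bounding the remainder on the support of $\sigma$, we get
$$
|\Delta_\sigma F(x,h)|\le Ch^q\max_{|k|=q}\|\partial^kF\|_\infty .
$$
Take $F=f-f_t$ with $q=m$, and then $F=f_t$ with $q=r$. By \eqref{derivatives}, this yields \eqref{split}.
\end{proof}

The other two lemmas make no reference to $f$ or $\sigma$.

\begin{lem}\label{coins}
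Let $(X,\mu)$ be a probability space and let $g_n:X\to[-1,1]$, $n\ge1$, be measurable. Assume that $\int g_{n_1}\cdots g_{n_p}\,d\mu=0$ whenever $p\ge1$ and $n_1<\dots<n_p$. Then
$$
\limsup_{N\to\infty}\frac{|g_1(x)+\dots+g_N(x)|}{\sqrt{2N\log\log N}}\le1\qquad\text{for $\mu$-almost every $x$.}
$$
\end{lem}

\begin{proof}
Let $P$ be the product of the uniform probabilities on $[-1,1]^{\N}$. Put $\rho_n(x,\omega):=1$ if $\omega_n\le g_n(x)$, and $\rho_n(x,\omega):=-1$ otherwise. For fixed $x$, the $\rho_n$ are independent signs with means $g_n(x)$. Expanding the product below and using the hypothesis, we find for any $e_1,\dots,e_N\in\{-1,1\}$ that
$$
(\mu\times P)\{\rho_1=e_1,\dots,\rho_N=e_N\}=\int_X\prod_{n=1}^N\frac{1+e_ng_n}{2}\,d\mu=2^{-N}.
$$
So under $\mu\times P$ the $\rho_n$ are independent fair signs. By Fubini's theorem, for $\mu$-almost every $x$ the identity \eqref{khintchine} holds $P$-almost surely. Fix such an $x$ and $\lambda>1$, and write $R_N:=\sum_{n\le N}\rho_n(x,\cdot)$ and $G_N:=\sum_{n\le N}g_n(x)$. Then
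$$
P\big\{|R_N|>\lambda\sqrt{2N\log\log N}\big\}\to0,\qquad P\big\{|R_N-G_N|>2\sqrt N\big\}\le\tfrac14,
$$
the latter by Chebyshev's inequality. For each large $N$ some $\omega$ lies outside both events, and therefore $|G_N|\le\lambda\sqrt{2N\log\log N}+2\sqrt N$. Let $N\to\infty$ and then $\lambda\to1$.
\end{proof}

\begin{lem}\label{lacunary}
Let $b\ge4$ and $K>0$. For $n\ge1$, let $g_n:\R^d\to[-K,K]$ be a continuous function with spectrum in the annulus $A_n:=\{b^{n-1}\le|\xi|\le2b^n\}$. Then
$$
\limsup_{N\to\infty}\frac{|g_1(x)+\dots+g_N(x)|}{\sqrt{N\log\log N}}\le2K\qquad\text{for almost every $x\in\R^d$.}
$$
\end{lem}

\begin{proof}
Let $d\mu:=v\,dx$, where $v$ is the multiple of $\varphi_{16}^2$ with integral $1$. The Schwartz function $v$ has spectrum in $\{|\xi|\le1/4\}$. In particular it is real analytic, hence positive almost everywhere, and $\mu$ has the same null sets as Lebesgue measure.

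Take indices $n_1<\dots<n_p=n$ of the same parity, and put $V:=v\,g_{n_1}\cdots g_{n_{p-1}}$. Up to a constant factor, $\widehat V$ is the convolution of $\widehat v\in C_c^\infty$ with the compactly supported distributions $\widehat g_{n_1},\dots,\widehat g_{n_{p-1}}$. So $\widehat V$ is smooth and is supported in the ball about the origin of radius
$$
\frac14+2\,(b^{n-2}+b^{n-4}+\cdots)\le\Big(\frac14+\frac8{15}\Big)b^{n-1}<b^{n-1}.
$$
This ball does not meet $A_n$, whence $\int g_{n_1}\cdots g_{n_p}\,d\mu=\int g_nV\,dx=0$. Thus Lemma \ref{coins} applies to both sequences $(g_{2n}/K)$ and $(g_{2n-1}/K)$. Each accounts for $N/2+O(1)$ of the first $N$ terms, so each contributes at most $K$ to the upper limit.
\end{proof}

%---------------------------------------------------------------------------
\section{Reduction to lacunary series and proof of Theorem \ref{main}}\label{sect3}

In this section the annuli $A_n$ are those of Lemma \ref{lacunary} with $b:=4^{1/\gamma}$. The choice $b=4$ would also work, but with a worse dependence on $\alpha$.

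\begin{lem}\label{reduction}
Let $f$ and $\sigma$ be as in Theorem \ref{main}, with $\|f\|_{m,\alpha}\le1$. There are real continuous functions $g_n$, $n\ge1$, with spectrum in $A_n$ and $\|g_n\|_\infty\le C/\gamma$, such that for every $N\ge1$,
\begin{equation}\label{approx}
\Big\|\Theta^\sigma_\varepsilon f-\sum_{n=1}^Ng_n\Big\|_\infty\le\frac C\gamma,\qquad b^{-N-1}<\varepsilon\le b^{-N}.
\end{equation}
\end{lem}

\begin{proof}
For $0<t\le1$ consider the untruncated oscillation of $f_t$,
$$
u_t(x):=\int_0^1\frac{\Delta_\sigma f_t(x,h)}{h^s}\,\frac{dh}h .
$$
By the second estimate in \eqref{split}, this integral converges uniformly in $x$. Using that estimate for $h<t$ and the first one for $h>t$, we obtain
\begin{equation}\label{compare}
\|u_t-\Theta^\sigma_tf\|_\infty\le C\int_0^t\Big(\frac ht\Big)^{r-s}\frac{dh}h+C\int_t^1\Big(\frac th\Big)^{\alpha}\frac{dh}h\le\frac C\gamma .
\end{equation}
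Since $|\Delta_\sigma f(x,h)|\le Ch^s$, we also have
\begin{equation}\label{step}
\|\Theta^\sigma_\varepsilon f-\Theta^\sigma_tf\|_\infty\le C\log b\le\frac C\gamma,\qquad t/b\le\varepsilon\le t .
\end{equation}
Define
$$
g_n:=u_{b^{-n}}-u_{b^{1-n}} .
$$
By \eqref{compare} and \eqref{step}, $\|g_n\|_\infty\le C/\gamma$. The same two estimates give \eqref{approx}, because $g_1+\dots+g_N=u_{b^{-N}}-u_1$ and $\Theta^\sigma_1f=0$.

It remains to locate the spectrum. By Fubini's theorem, $\Theta^\sigma_\eta f_t=(\Theta^\sigma_\eta f)*\varphi_t$ for $0<\eta\le1$. So $g_n$ is the uniform limit, as $\eta\to0$, of the bounded continuous functions
$$
(\Theta^\sigma_\eta f)*(\varphi_{b^{-n}}-\varphi_{b^{1-n}}).
$$
These have spectrum in the closed set $A_n$, since $\widehat\varphi(b^{-n}\xi)-\widehat\varphi(b^{1-n}\xi)$ vanishes outside it. Hence so does $g_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
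By homogeneity it is enough to bound the left hand side of \eqref{lil} by $C/\sqrt\gamma$ when $\|f\|_{m,\alpha}\le1$. If $\varepsilon$ and $N$ are related as in \eqref{approx}, then
$$
\log(1/\varepsilon)\log\log\log(1/\varepsilon)\sim(\log b)\,N\log\log N\qquad\text{as }\varepsilon\to0 .
$$
By Lemma \ref{reduction}, and Lemma \ref{lacunary} with $K=C/\gamma$, the left hand side of \eqref{lil} is almost everywhere at most $2K/\sqrt{\log b}$. Since $\log b=(\log4)/\gamma$, this is at most $C/\sqrt\gamma$.
\end{proof}

%---------------------------------------------------------------------------
\section{The dependence on the exponent (Proof of Proposition \ref{sharp})}\label{sect4}

Here we use the LIL for lacunary trigonometric series (\cite{EG}, \cite{W}) in the following form: for each integer $b\ge2$,
\begin{equation}\label{weiss}
\limsup_{N\to\infty}\frac{\sum_{k=1}^N\cos(b^kx)}{\sqrt{N\log\log N}}=1\qquad\text{for almost every }x\in\R .
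\end{equation}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $b:=4^{[1/\gamma]+1}$, so that $b^\alpha\ge4$, $b^{1-\alpha}\ge4$ and $\log b\le4/\gamma$. Put
$$
c:=\int_0^\infty\frac{e^{it}-1}{t^{1+\alpha}}\,dt=\Gamma(-\alpha)\,e^{-i\pi\alpha/2},\qquad\text{so that}\qquad|c|=\frac{\Gamma(2-\alpha)}{\alpha(1-\alpha)}\ge\frac1{2\gamma}.
$$
Write $c=|c|e^{i\theta}$ and define $f(x):=\sum_{k\ge1}b^{-k\alpha}\cos(b^kx-\theta)$. For $y\ne0$,
$$
\frac{|f(x+y)-f(x)|}{|y|^\alpha}\le\sum_{b^k|y|\le1}(b^k|y|)^{1-\alpha}+2\sum_{b^k|y|>1}(b^k|y|)^{-\alpha}\le\frac43+\frac83=4 .
$$
Integration term by term gives
$$
\Theta^\sigma_{b^{-N}}f(x)=\operatorname{Re}\sum_{k\ge1}c_{k,N}\,e^{i(b^kx-\theta)},\qquad c_{k,N}:=\int_{b^{k-N}}^{b^k}\frac{e^{it}-1}{t^{1+\alpha}}\,dt .
$$
From $|e^{it}-1|\le\min\{t,2\}$ we get $|c_{k,N}-c|\le(4^{k-N}+2\cdot4^{-k})/\gamma$ for $k\le N$, and $|c_{k,N}|\le2\cdot4^{N-k}/\gamma$ for $k>N$. Hence the difference
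$$
\Theta^\sigma_{b^{-N}}f(x)-|c|\sum_{k=1}^N\cos(b^kx)
$$
is bounded uniformly in $N$ and $x$. By \eqref{weiss}, the left hand side of \eqref{lil} is almost everywhere at least $|c|/\sqrt{\log b}\ge1/(4\sqrt\gamma)$.
\end{proof}

\begin{thebibliography}{CLlN}

\bibitem[CLlN]{CLlN} A. J. Castro, J. G. Llorente and A. Nicolau, \emph{Oscillation of generalized differences of H\"older and Zygmund functions}, J. Geom. Anal. \textbf{28} (2018), no. 2; arXiv:1610.08155. References in the text are to the arXiv version.

\bibitem[EG]{EG} P. Erd\H{o}s and I. S. G\'al, \emph{On the law of the iterated logarithm. I, II}, Indag. Math. \textbf{17} (1955), 65--76, 77--84.

\bibitem[F]{F} K. Fukuyama, \emph{Functional central limit theorem and Strassen's law of the iterated logarithms for weakly multiplicative systems}, J. Math. Kyoto Univ. \textbf{30} (1990), 625--635.

\bibitem[JK]{JK} J. Jakubowski and S. Kwapie\'n, \emph{On multiplicative systems of functions}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. \textbf{27} (1979), 689--694.

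\bibitem[Ka]{Ka} G. A. Karagulyan, \emph{Probability inequalities for multiplicative sequences of random variables}, arXiv:2001.01070.

\bibitem[K]{K} A. Khintchine, \emph{\"Uber einen Satz der Wahrscheinlichkeitsrechnung}, Fund. Math. \textbf{6} (1924), 9--20.

\bibitem[LlN]{LlN} J. G. Llorente and A. Nicolau, \emph{Oscillation of H\"older continuous functions}, Real Anal. Exchange \textbf{39} (2013/14), 305--322.

\bibitem[LlN2]{LlN2} J. G. Llorente and A. Nicolau, \emph{The Law of the Iterated Logarithm for smooth functions}, arXiv:2605.20018.

\bibitem[LM]{LM} Yu. Lyubarskii and E. Malinnikova, \emph{Radial oscillation of harmonic functions in the Korenblum class}, arXiv:1006.2325.

\bibitem[Mo]{Mo} F. M\'oricz, \emph{The law of the iterated logarithm and related results for weakly multiplicative systems}, Anal. Math. \textbf{2} (1976), 211--229.

\bibitem[MN]{MN} P. Mozolyako and A. Nicolau, \emph{Oscillation of functions in the H\"older class}, arXiv:1905.04911.

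\bibitem[P]{P} F. Przytycki, \emph{On the law of iterated logarithm for Bloch functions}, Studia Math. \textbf{93} (1989), 145--154.

\bibitem[S]{S} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[T]{T} S. Takahashi, \emph{Notes on the law of iterated logarithm}, Studia Sci. Math. Hungar. \textbf{7} (1972), 21--24.

\bibitem[W]{W} M. Weiss, \emph{The law of the iterated logarithm for lacunary trigonometric series}, Trans. Amer. Math. Soc. \textbf{91} (1959), 444--469.

\bibitem[Z]{Z} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
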